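\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem*{cori}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\JM}{\mathsf{JM}}
\newcommand{\LP}{\mathsf{LP}}
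\newcommand{\WDP}{\mathsf{WDP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bn}{\mathbf{n}}

\title{The Jacobson--Morozov morphism for Langlands parameters in the integral setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group over a non-archimedean local field whose residue field has size $q$ and characteristic $p$. Bertoloni Meli, Imai and Youcis proved that the Jacobson--Morozov morphism for $G$ is weakly birational over $\Q$ and identifies the discrete loci, and asked whether this can be extended over $\Z[\frac1p]$. We answer the question for every $G$ and every prime $\ell\ne p$. For an explicit integer $D_G$, we extend the morphism over $\Z[\frac1{pD_G}]$, show that it is birational on every fiber and identifies the discrete loci, and find the largest open set over which it is an isomorphism. At a prime dividing $D_G$, no flat model carrying the weight cocharacter is weakly birational on the special fiber. For split $G$ other than a torus, the theorem extends to $\ell$ exactly when the order of $q$ modulo $\ell$ exceeds the Coxeter number.
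\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $F$ be a non-archimedean local field with residue field of size $q$ and characteristic $p$, and let $G$ be a reductive group over $F$. A Langlands parameter for $G$ can record its monodromy either by a homomorphism $\theta\colon\SL_2\to\hG$ or by a nilpotent element $N$. Bertoloni Meli, Imai and Youcis \cite{BMIY} compared the two notions in families. They built a moduli space $\LP_{G,\Q}$ for the first, and a \emph{Jacobson--Morozov morphism}
\[
\JM\colon \LP_{G,\Q}\to\WDP_G
\]
to the moduli space for the second. Their main theorem says that $\JM$ identifies the discrete loci and is \emph{weakly birational}, that is, an isomorphism over some dense open subset of the target.

The target extends to a flat scheme $X_G$ over $\Z[\frac1p]$ (see \cite{DHKM}, \cite{Zhu}), and this is the scheme which enters the local Langlands correspondence in families. It is remarked in \cite{BMIY} that the results there spread out after inverting an unspecified integer, and it is asked whether some description of $\LP_G$ makes them valid over all of $\Z[\frac1p]$. The substance of this question lies in the fibers of positive characteristic. We determine exactly at which primes the answer is positive.

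\subsection*{Statement of main results}
Put $\fg=\Lie(\hG_\ad)$. The quotient $\fg/\!/\hG_\ad$ is a graded representation $\bigoplus_{d\ge2}V_d$ of $W_F$, defined over $\Q$ and with finite image (see \S\ref{ss:inv}). Let $e_G$ be the product of the lengths of the $I_F$-orbits on the set of simple factors of $\hG_\ad$. Define a non-zero integer $D_G$ and a ring $R$ by
\[
D_G=e_G\prod_{d\ge 2}\,\prod_{m=1}^{d}\det\big(q^m-\Fr\mid V_d^{I_F}\big),\qquad R=\Z\big[\tfrac1{pD_G}\big].
\]
In \S\ref{ss:LP} we define a moduli space $\LP_G$ over $R$ with generic fiber $\LP_{G,\Q}$. It is flat over $R$, and smooth if $G$ is semisimple.

\begin{thmi}[see Theorems \ref{thm:bir} and \ref{thm:disc}]\label{thmi:pos}
The morphism $\JM\colon\LP_G\to X_{G,R}$ is birational on every fiber over $\Spec(R)$, and it restricts to an isomorphism $\LP_G^\disc\to X_{G,R}^\disc$ between the discrete loci.
\end{thmi}

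No prime $\ell\neq p$ can be removed from $D_G$, however one modifies the moduli problem, so long as it remembers the restriction $\nu$ of $\theta$ to the diagonal torus. Call a flat $\Z_{(\ell)}$-scheme, locally of finite type with generic fiber $\LP_{G,\Q}$, a \emph{model at $\ell$} if $\JM$ and $\nu$ extend to it.

\begin{thmi}[see Theorem \ref{thm:neg}]\label{thmi:neg}
If $\ell\ne p$ divides $D_G$, there is no model at $\ell$ for which $\JM$ is weakly birational on the special fiber.
\end{thmi}

\begin{cori}
Suppose that $G$ is split and not a torus, and let $h$ be the largest Coxeter number of its simple factors. For $\ell\neq p$, there is a model at $\ell$ for which $\JM$ is weakly birational on the special fiber if and only if the order of $q$ modulo $\ell$ exceeds $h$.
\end{cori}

Thus it is not enough for $\ell$ to be banal. For $G=\mathrm{SO}_5$ and $q=2$, the prime $7$ does not divide $|\mathrm{SO}_5(\F_2)|=720$, but it divides $D_G$.

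Theorem \ref{thmi:pos} rests on an exact description of the open set involved. This sharpens \cite{BMIY} already over $\Q$. A geometric point $x$ of $X_{G,R}$ gives an action on $\fg$ of the discretized Weil group and of its inertia subgroup $I$. Let $\fr_x$ be the kernel of the map $\fg^I\to\fg_I$ from invariants to coinvariants.

\begin{thmi}[see Proposition \ref{prop:fiber} and Theorem \ref{thm:locus}]\label{thmi:locus}
The largest open subscheme of $X_{G,R}$ over which $\JM$ is an isomorphism is
\[
U=\{x:\ \Fr-1\text{ is invertible on }\fr_x,\text{ and }\Fr-q\text{ is invertible on }\fg_I\}.
\]
Every geometric fiber $\JM^{-1}(x)$ is empty or an affine space of dimension $\dim\fr_x^{\Fr}$.
\end{thmi}

To prove that $U$ is dense in characteristic $\ell$, we deform Frobenius along a cocharacter. This cocharacter comes from a statement about cyclic gradings of complex Lie algebras, Proposition \ref{prop:grading}. For Theorem \ref{thmi:neg} we find two infinitesimal obstructions to extending $\nu$, and then exhibit a discrete parameter meeting one of them.

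\subsection*{Earlier work}
Dat, Helm, Kurinczuk and Moss proved that the fibers of $X_G$ are reduced outside an explicit set of primes \cite[Theorem 5.7]{DHKM}. For split groups their sufficient condition is that $q$ has order greater than $h$. The second condition defining $U$ is essentially their smoothness criterion, and the idea of reaching good points by twisting Frobenius by the centralizer of inertia is taken from \cite[\S5]{DHKM}. For the irreducible components of $X_G$, see also \cite{Sho}. Under the same condition on $q$, which he calls considerateness, Funck \cite{Fun} studied unipotent parameters of split groups. His analysis of distinguished orbits in \cite[\S3]{Fun} is the closest antecedent of the discrete case of Theorem \ref{thmi:pos}. These works concern the target of $\JM$. We know of no earlier integral form of the theorem of \cite{BMIY} with an explicit set of primes, nor of an earlier obstruction to one. Our treatment of $\SL_2$ in positive characteristic relies on Seitz \cite{Sei} and McNinch \cite{McN}.

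\subsection*{Notation and conventions}
\begin{itemize}
\item $W_F\supset I_F\supset P_F$ are the Weil, inertia and wild inertia groups, and $\Fr$ is an arithmetic Frobenius lift.
\item $\hG$ is the pinned dual group over $\Z[\frac1p]$, and $\hg$ is its Lie algebra.
\item $e_0,h_0,f_0$ is the standard basis of $\mathfrak{sl}_2$, and $\bn(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$.
\item The \emph{weight cocharacter} of a homomorphism $\theta$ on $\SL_2$ is $\nu(a)=\theta(\diag(a,a^{-1}))$.
\item Adjoint actions are written by juxtaposition, and $\kappa$ is the Killing form.
\end{itemize}

\section{Group theoretic preliminaries}

\subsection{Invariant polynomials}\label{ss:inv}
Let $H$ be a pinned adjoint semisimple group in characteristic $0$, with Lie algebra $\fh$. The pinning gives a splitting $\Aut(H)=H\rtimes\Out(H)$ and a principal homomorphism $\SL_2\to H$ commuting with $\Out(H)$. Let $V_d(H)\subseteq\fh$ be the space of its highest weight vectors of weight $2d-2$. This is a representation of $\Out(H)$ defined over $\Q$, and it is non-zero exactly when $d$ is a degree of the Weyl group. We set $V_d=V_d(\hG_\ad)$.

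By Kostant's slice theorem \cite{Kos63} there are polynomial maps
\[
\chi_d\colon\fh\to V_d(H),
\]
homogeneous of degree $d$ and equivariant for $\Aut(H)\to\Out(H)$, whose common zeros are the nilpotent elements. If $H$ is simple with Coxeter number $h$, then $V_2(H)$ and $V_{2\lfloor h/2\rfloor}(H)$ are non-zero and $\Out(H)$ acts trivially on them.

\subsection{The Jacobson--Morozov theorem in positive characteristic}
Let $H$ be an adjoint simple group with Coxeter number $h$ over an algebraically closed field $k$, of characteristic $0$ or $\ell>\max(h,3)$. Call $\theta\colon\SL_2\to H$ \emph{small} if $k$ has characteristic $0$ or all weights of $\nu$ on $\fh$ are less than $2\ell-2$. For a unipotent $u\in H(k)$, let $\Theta(u)$ be the set of small $\theta$ with $\theta(\bn(1))=u$, and let $Q_u$ be the unipotent radical of $Z_H(u)^\circ$.

\begin{thm}\label{thm:JM}
\begin{enumerate}
\item The set $\Theta(u)$ is non-empty, and $Q_u(k)$ acts simply transitively on it by conjugation.
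\item Let $\theta\in\Theta(u)$ and $N=d\theta(e_0)$. The centralizers $Z_H(u)$ and $Z_H(N)$ are smooth and equal, and they lie in the parabolic subgroup defined by $\nu$. Their intersection with its unipotent radical is $Q_u$, and their intersection with $Z_H(\nu)$ is $Z_H(\theta)$.
\item There is an $\Aut(H)$-equivariant isomorphism $\exp$ from the nilpotent variety to the unipotent variety. It restricts to a group isomorphism on the nilradical of each Borel subalgebra, equipped with the Campbell--Hausdorff law.
\end{enumerate}
\end{thm}

In characteristic $0$ this is classical \cite{Kos59}. In characteristic $\ell$ we have $u^\ell=1$, and (1) and (2) are \cite[Theorems 1.1 and 1.2]{Sei}; see also \cite{McN} and \cite[\S5]{Jan04}. These sources allow weights up to $2\ell-2$. That gives the same homomorphisms here, because the cocharacter $\nu$ is then associated with $N$ and so has weights at most $2h-2$. Part (3) is due to Serre; see \cite[\S\S2.2, 6]{BDP}. We write $u^a=\exp(a\log u)$.

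\begin{lem}\label{lem:lie}
Let $\theta\in\Theta(u)$, and let $\fr_u$ be the kernel of $\fh^u\to\fh_u$.
\begin{enumerate}
\item We have $\fh=\fh^{\SL_2}\oplus\fh'$, where the $\SL_2$-module $\fh'$ has no trivial composition factor, and $H^i(\SL_2,\fh)=0$ for $i>0$.
\item We have $\fr_u=\fh^u\cap\fh'$ and $Q_u=\exp(\fr_u)$.
\item The weights of $\nu$ are positive on $\fr_u$ and non-positive on $\fh_u$.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic $\ell$, the least positive weight linked to $0$ is $2\ell-2$. So (1) follows from the linkage principle and the vanishing of $H^i(\SL_2,k)$ for $i>0$ (see \cite[II.4 and II.6]{Jan03}).

By Theorem \ref{thm:JM}, $\fh^u$ is graded by non-negative weights, with weight zero part $\fh^{\SL_2}$. Its positive part is therefore $\fh^u\cap\fh'$, and the exponential of this part is $Q_u$. The form $\kappa$ is non-degenerate under our assumption on $k$, and it identifies $\fh_u$ with the dual of $\fh^u$. Hence $\fr_u$ is the radical of $\kappa|_{\fh^u}$. The form is non-degenerate on $\fh^{\SL_2}$ by (1), while the positive part is orthogonal to $\fh^u$ for weight reasons. This gives (2) and (3).
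\end{proof}

\subsection{Cyclic gradings}
The next result is the source of the factors of $D_G$. The vectors $E_i$ in its proof are modeled on Kac's generators \cite[Chapter 8]{Kac}, and the element $Y$ on Kostant's cyclic elements \cite{Kos59}. The first paragraph refines a degree argument found in \cite[\S2]{Fun}.

\begin{prop}\label{prop:grading}
Let $H$ be an adjoint simple group over $\C$. Let $\Gamma\subset\Aut(H)$ be a finite group generated by a normal subgroup $\Sigma$ and an element $\gamma$. Let $z$ be a root of unity such that $z^m$ is not an eigenvalue of $\gamma$ on $V_d(H)^\Sigma$ whenever $1\le m\le d$. Then some central cocharacter of $L=(H^\Gamma)^\circ$ acts with a single positive weight on the $z$-eigenspace of $\gamma$ in $\fh^\Sigma$.
\end{prop}

\begin{proof}
Write $\fm_c$ for the $c$-eigenspace of $\gamma$ in $\fh^\Sigma$, so that $\fm_1=\Lie(L)$. Taking $d=2$ shows that $z\ne1$. Let $\fn$ be the nilradical of a Borel subalgebra of $\fm_1$. We claim that $\fn+\fm_z$ consists of nilpotent elements. For $Y'\in\fn$ and $Y''\in\fm_z$, write
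\[
\chi_d(Y'+aY'')=\sum_{m=0}^d a^mc_m,\qquad c_m\in V_d(H)^\Sigma .
\]
Then $c_0=0$, as $Y'$ is nilpotent. Equivariance gives $\gamma c_m=z^mc_m$, so $c_m=0$ for $m\ge1$ too. This proves the claim.

Choose a $\Gamma$-stable compact form of $\fh$, and let $Y\mapsto Y^*$ be the antilinear map which is $-1$ on it. The Hermitian form $(Y,Y')=\kappa(Y,Y'^*)$ is positive definite, and $\ad(Y^*)$ is adjoint to $\ad(Y)$. Let $S$ be a maximal torus of $L$ which normalizes $\fn$ and has $*$-stable Lie algebra. Let $E_i$, for $i\in\Delta_0$, be simple root vectors in $\fn$. Decompose $\fm_z$ as an orthogonal sum of irreducible $L$-modules, with lowest weight vectors $E_i$ for $i\in\Delta_1$. Scale all the $E_i$ to length one, and let $\alpha_i$ be the $S$-weight of $E_i$.

We have $[E_i,E_j^*]=0$ for $i\ne j$. If $i$ or $j$ lies in $\Delta_0$, this follows from the choice of simple root vectors and lowest weight vectors. If both lie in $\Delta_1$, the bracket lies in $\fm_1$, and
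\[
\kappa(Y,[E_i,E_j^*])=([Y,E_i],E_j)=0\qquad\text{for all }Y\in\fm_1.
\]
The same formula shows that $A_i=[E_i,E_i^*]\in\Lie(S)$ is dual to $\alpha_i$ under $\kappa$. For $i\neq j$, the Jacobi identity gives
\[
0\le([E_i,E_j],[E_i,E_j])=(E_j,[E_i^*,[E_i,E_j]])=-\kappa(A_i,A_j).
\]
So the $A_i$ form an obtuse family in a Euclidean space. If they were linearly dependent, there would be a relation $\sum a_iA_i=0$ with $a_i\ge0$ not all zero. Then $Y=\sum\sqrt{a_i}\,E_i$ would be non-zero with $[Y,Y^*]=0$, hence not nilpotent. This contradicts the claim.

Thus the $\alpha_i$ are linearly independent. Choose a cocharacter of $S$ pairing to $0$ with $\alpha_i$ for $i\in\Delta_0$, and to one and the same positive integer for all $i\in\Delta_1$. It is central in $L$ and has the required property.
\end{proof}

\section{The moduli spaces}

\subsection{The moduli space of Langlands parameters}\label{ss:X}
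Fix $s\in I_F$ lifting a topological generator of $I_F/P_F$. Let $W\subset W_F$ be the preimage of the subgroup $\langle s,\Fr\rangle\cong\Z[\frac1p]\rtimes\Z$ of $W_F/P_F$, topologized so that $P_F$ is open. Put $I=W\cap I_F$. Define
\[
\beta\colon W/P_F\to\GL_2(\Z[\tfrac1p]),\qquad \beta(w)=\begin{pmatrix}\|w\|&t(w)\\0&1\end{pmatrix},
\]
by $\beta(s)=\bn(1)$ and $\beta(\Fr)=\diag(q,1)$.

As in \cite{BMIY} we work with the $C$-group. Concretely, $w\in W$ acts on $\hG$ by its pinned automorphism followed by conjugation by $\rho(\|w\|)$, where $\rho$ is half the sum of the positive coroots of $\hG_\ad$. For a $\Z[\frac1p]$-algebra $A$, let $X_G(A)$ be the set of continuous homomorphic sections $x\colon W\to\hG(A)\rtimes W$, with $\hG(A)$ discrete.

\begin{thm}[{\cite[Theorem 4.1]{DHKM}, \cite[\S3.1]{Zhu}}]\label{thm:X}
The functor $X_G$ is a disjoint union of affine schemes of finite type, flat over $\Z[\frac1p]$ and of pure relative dimension $\dim G$. Sending $(\varphi,N)$ to $w\mapsto\exp(t(w)N)\varphi(w)$ defines an isomorphism $\WDP_G\to X_{G,\Q}$.
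\end{thm}

The group $W/P_F$ has the single defining relation $\Fr\,s\,\Fr^{-1}=s^q$. So for a $W/P_F$-module $M$, evaluation at $(s,\Fr)$ identifies $Z^1(W/P_F,M)$ with the kernel of
\begin{equation}\label{eq:fox}
\partial\colon M^2\to M,\qquad \partial(a,b)=\big(\Fr-(1+s+\dots+s^{q-1})\big)a+(1-s^q)b.
\end{equation}
Suppose that $M$ is a finite-dimensional vector space. The subspaces $(1-s^{q^j})M$, for $j\in\Z$, are nested and conjugate under $\Fr$, so they coincide. Hence
\begin{equation}\label{eq:coker}
\coker(\partial)=\coker(\Fr-q\mid M_I).
\end{equation}
The tangent space to a geometric fiber of $X_G$ at $x$ is $Z^1(W,\hg)$. As $H^1(P_F,\hg)=0$, taking $M=\hg^{P_F}$ gives
\begin{equation}\label{eq:tan}
\dim T_x=\dim G+\dim\coker(\Fr-q\mid\hg_I).
\end{equation}

\subsection{The moduli space of $L$-parameters}\label{ss:LP}
For a simple factor $H$ of $\hG_\ad$, let $W_H\subseteq W$ be its stabilizer and put $I_H=W_H\cap I$.

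\begin{defn}\label{defn:LP}
An \emph{$L$-parameter} over an $R$-algebra $A$ is a pair $\psi=(x,\theta)$, with $x\in X_G(A)$ and $\theta\colon\SL_{2,A}\to\hG_A$ a homomorphism, subject to the following conditions.
\begin{enumerate}
\item[(L1)] $\Int(x(w))\circ\theta=\theta\circ\Int(\beta(w))$ for all $w\in W$.
\item[(L2)] Put $\phi(w)=\theta(\beta(w))^{-1}x(w)$ for $w\in I$. For each simple factor $H$, the image of $\phi(I_H)$ in $\Aut(H)(A)$ is, locally on $\Spec(A)$, finite of invertible order.
\item[(L3)] At each point of $\Spec(A)$ of characteristic $\ell>0$, the weights of $\nu$ on $\hg$ are less than $2\ell-2$.
\end{enumerate}
We denote the resulting functor by $\LP_G$, and define $\JM\colon\LP_G\to X_{G,R}$ by $\JM(x,\theta)=x$.
\end{defn}

By (L1), $\phi$ is a homomorphism commuting with $\theta$. Condition (L2) prevents $\phi$ from absorbing the monodromy in characteristic $\ell$, and (L3) excludes Frobenius twists of $\theta$.

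\begin{prop}
Over $\Q$, the functor $\LP_G$ and the morphism $\JM$ are those of \cite{BMIY}.
\end{prop}

\begin{proof}
A point of the space of \cite{BMIY} amounts to a smooth section $\varphi$ on $W_F$ and a homomorphism $\theta$, such that $\varphi(w)$ acts on $\theta$ as $\diag(\|w\|,1)$ does. It is sent to $(\varphi,d\theta(e_0))$. The corresponding point of $X_G$ is $x(w)=\theta(\bn(t(w)))\varphi(w)$, and $(x,\theta)$ satisfies Definition \ref{defn:LP}.

Conversely, given $(x,\theta)$, write $x(w)=\exp(t(w)N)\varphi(w)$ by Theorem \ref{thm:X}. Both $\phi$ and $\varphi$ act trivially on $\hG_\ad$ on a subgroup of finite index in $I$. So $\exp(aN)=\theta(\bn(a))$ in $\hG_\ad$ for some $a\in\Q^\times$. Hence $N=d\theta(e_0)$, and $(\varphi,\theta)$ is a point of the space of \cite{BMIY}.
\end{proof}

\subsection{Reduction to simple groups}\label{ss:red}
Let $H$ be a simple factor of $\hG_\ad$. Then $W_H=W\cap W_E$ for a finite extension $E/F$, and $H$ is the dual of a quasi-split group $G_H$ over $E$. Let $f$ be the residue degree of $E/F$ and put $q_H=q^f$. The ramification index of $E/F$ is $[I:I_H]$, and $t(I_H)=e'\Z[\frac1p]$, where $e'$ is its prime-to-$p$ part. The group $W_H$ is a discretization of $W_E$ as in \S\ref{ss:X}, for suitable elements $s_H$ and $\Fr_H$ with $t(s_H)=e'$. Thus $X_{G_H}$ classifies the continuous homomorphisms $W_H\to\Aut(H)$ lifting the given map to $\Out(H)$.

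Below, products and sums over $H$ run through representatives of the $W$-orbits of simple factors. Since $V_d$ is the sum of the representations induced from the $V_d(H)$, we have $D_G/e_G=\prod_HD_{G_H}$.

\begin{lem}\label{lem:primes}
If $\ell\ne p$ does not divide $D_G/e_G$, then $q_H\not\equiv1\pmod\ell$, and $\ell>\max(h,3)$ for the Coxeter number $h$ of $H$.
\end{lem}

\begin{proof}
By \S\ref{ss:inv}, $D_{G_H}$ is divisible by $q_H^m-1$ for $1\le m\le2\lfloor h/2\rfloor$. So the order of $q_H$ modulo $\ell$, and with it $\ell-1$, exceeds $2\lfloor h/2\rfloor$.
\end{proof}

\begin{prop}\label{prop:red}
Over $R$, the natural morphism $X_G\to\prod_HX_{G_H}$ is flat, and it is smooth if $G$ is semisimple. The morphism $\JM$ for $G$ is the base change along it of the product of the morphisms $\JM$ for the $G_H$.
\end{prop}

\begin{proof}
Let $X_\ab$ and $X_\ad$ be the moduli spaces attached to $\hG/\hG_\der$ and $\hG_\ad$. The isogeny from $\hG$ to the product of these two groups is \'etale over $R$ by Lemma \ref{lem:primes}. Cocycles therefore lift uniquely along it over nilpotent thickenings, so $X_G\to X_\ab\times X_\ad$ is \'etale. Moreover $X_\ab$ is flat by Theorem \ref{thm:X}. A point of $X_\ad$ consists of a point of each $X_{G_H}$, together with an isomorphism $x(w)\colon H\to wH$ in a prescribed outer class for each representative $w$ of a non-trivial coset in $W/W_H$. So $X_\ad\to\prod X_{G_H}$ is smooth. This proves the first assertion.

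As $\SL_2$ is simply connected, giving $\theta$ is the same as giving its components in all the simple factors. Under (L1), these are determined by the components $\theta_H$ at our representatives. The remaining conditions are (L1)--(L3) for $\theta_H$, formed with $\beta|_{W_H}$. Since $e'$ and $q_H-1$ are units in $R$, some upper triangular $b\in\GL_2(R)$ conjugates $\beta(s_H)$ to $\bn(1)$ and $\beta(\Fr_H)$ to $\diag(q_H,1)$. Replacing $\theta_H$ by $\theta_H\circ\Int(b)^{-1}$ turns our conditions into those defining $\LP_{G_H}$.
\end{proof}

By the \emph{simple case} we mean the case where $\hG=H$ is adjoint and simple. We then regard $x$ and $\phi$ as homomorphisms to $\Aut(H)$.

\begin{prop}\label{prop:smooth}
In the simple case, $\LP_G$ is a smooth $R$-scheme of relative dimension $\dim H$. In general $\LP_G$ is a flat $R$-scheme, which is smooth if $G$ is semisimple.
\end{prop}

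\begin{proof}
The second assertion follows from the first and Proposition \ref{prop:red}.

The functor $\underline{\Hom}(\SL_2,H)$ is a separated scheme locally of finite presentation \cite[XXIV, 7.2.3]{SGA3}. Let $J$ be an open subgroup of finite index in $I$ which is normal in $W$. Over $R[1/[I:J]]$, the conditions (L1), (L3) and $\phi(J)=1$ define a locally closed subscheme of $X_G\times\underline{\Hom}(\SL_2,H)$. Over a local ring, an automorphism of $H$ of finite invertible order is trivial as soon as it is trivial over the residue field. So these subschemes are open in $\LP_G$, and they cover it.

A point of such a subscheme is a homomorphism $\alpha=(\theta,\phi)\colon\SL_2\times I/J\to\Aut(H)$ together with an element $\gamma=x(\Fr)$ satisfying $\Int(\gamma)\circ\alpha=\alpha\circ\Fr$. Here $\Fr$ acts on $\SL_2$ through $\diag(q,1)$. By Lemma \ref{lem:lie}, $H^i(\SL_2\times I/J,\fh)=0$ for $i=1,2$ at every geometric point. So $\alpha$ lifts along any small extension of Artin local rings, uniquely up to conjugation by an element reducing to $1$ (see \cite[III, \S2]{SGA3}). Lift $\alpha$ and $\gamma$ arbitrarily. Then $\Int(\gamma)\circ\alpha$ and $\alpha\circ\Fr$ are two lifts of one homomorphism, so $\gamma$ can be corrected to make them equal. This proves smoothness.

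Finally, let $\mathfrak z$ be the space of $\alpha$-invariants in $\fh$. The first order deformations of $\alpha$ form $\fh/\mathfrak z$, and for each of them the admissible $\gamma$ form a torsor under $\mathfrak z$. So the relative dimension is $\dim H$.
\end{proof}

\subsection{Monodromy}
In this subsection we are in the simple case, and $\ell\nmid pD_G$. By Lemma \ref{lem:primes}, $\ell$ divides neither the order of $\Out(H)$ nor that of the Weyl group $\Omega$. The next lemma is close to results of \cite[\S5]{DHKM}.

\begin{lem}\label{lem:inertia}
For a Weil--Deligne parameter $(\varphi,N)$ over an algebraically closed field of characteristic $0$, the group $\Sigma=\varphi(I)$ has order prime to $\ell$.
\end{lem}

\begin{proof}
Suppose not. The group $\Sigma$ is an extension of a cyclic group by a $p$-group. So a Sylow $\ell$-subgroup $C$ is cyclic and maps isomorphically to the maximal $\ell$-quotient of $\Sigma$, on which $w\in W$ acts by the $\|w\|$-th power. Also $C\subseteq\Sigma\cap H$. Let $c\in C$ have order $\ell$. By the Frattini argument, each $\varphi(w)$ can be multiplied by an element of $\Sigma\cap H$ so as to normalize $C$, and it then conjugates $c$ to $c^{\|w\|}$.

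Conjugate $c$ into the maximal torus $T$ of the pinning. Then for each $w$, some element of $\Omega\rtimes\Out(H)$ in the outer class of $w$ sends $c$ to $c^{\|w\|}$. These elements generate a group of order prime to $\ell$. So their common eigenline in $T[\ell]\cong X_*(T)\otimes\F_\ell$ lifts to a common eigenline in $X_*(T)\otimes\Z_\ell$, with Teichm\"uller eigenvalues. Let $Y\in\Lie(T)_{\Q_\ell}$ span it. As $Y$ is not nilpotent, $\chi_d(Y)\neq0$ for some $d$. This vector lies in $V_d^I$, and $\Fr$ multiplies it by $z^d$, where $z$ is the Teichm\"uller lift of $q$. Hence $\ell$ divides $\det(q^d-\Fr\mid V_d^I)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:mono}
Let $x\in X_G(k)$, for an algebraically closed field $k$ over $R$. There is a unique unipotent $u\in H(k)$ with the following properties: $x(w)ux(w)^{-1}=u^{\|w\|}$ for all $w\in W$, and the homomorphism $\phi(w)=u^{-t(w)}x(w)$ on $I$ has finite image of order invertible in $k$.
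\end{prop}

\begin{proof}
Necessarily $u$ is the unipotent part of $x(s)$. In characteristic $0$ take $u=\exp(N)$.

In characteristic $\ell$, flatness shows that $x$ is a specialization of a point $(\varphi,N)$ of characteristic $0$. Let $m=|\varphi(I)|$, which is prime to $\ell$ by Lemma \ref{lem:inertia}. At that point $v=x(s)^m$ equals $\exp(mN)$. So $v$ is a unipotent element of $H$ which commutes with $x(I)$ and is conjugated to $v^q$ by $x(\Fr)$. Moreover $x(w)^{mp^j}=v^a$ whenever $w\in I$ has $t(w)=a/p^j$, with $a\in\Z$ and $j\geq0$. These are closed conditions, so they hold at $x$ as well.

Put $u=v^{1/m}$. Then $\phi(w)^{mp^j}=1$ for $w$ as above, so all elements of $\phi(I)$ have order prime to $\ell$. The group $\phi(P_F)$ is finite. The quotient $\phi(I)/\phi(P_F)$ is an increasing union of cyclic groups of equal order, generated by conjugates of $\phi(s)$. So $\phi(I)$ is finite.
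\end{proof}

\section{Geometric properties of the Jacobson--Morozov morphism}

Throughout this section the base ring is $R$, and $\fr_x$ and $U$ are as in Theorem \ref{thmi:locus}. A geometric point of $X_G$ or $\LP_G$ is \emph{discrete} if its centralizer in $\hG_\ad$ is finite. This is an open condition, and over $\Q$ it agrees with the one in \cite{BMIY}.

The results below are stated for all $G$, but the first three theorems and Proposition \ref{prop:fiber} need only be proved in the simple case. Indeed, $\fg$ is the sum of the representations induced from the $W_H$-modules $\fh$. So $\fg^I$ and $\fg_I$ are the sums of the representations induced from $\fh^{I_H}$ and $\fh_{I_H}$ along $f\Z\subseteq\Z$. On each summand, the map $\fg^I\to\fg_I$ is the natural one multiplied by the unit $[I:I_H]$. Hence $U$ is the preimage of the product of the corresponding sets for the $G_H$, and $\dim\fr_x^\Fr$ is additive. The centralizer in $\hG_\ad$ is the product of the centralizers in the $H$. Finally, the flat base change of Proposition \ref{prop:red} preserves fibers and the \'etale locus. Being an open map on each fiber over $R$, it also preserves density.

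In the simple case we attach to a geometric point $x$ the data $u$ and $\phi$ of Proposition \ref{prop:mono}, and put $\Sigma=\phi(I)$ and $\gamma=x(\Fr)$. For $w\in I$, the Jordan decomposition of $x(w)$ is $u^{t(w)}\phi(w)$. Therefore
\[
\fh^I=(\fh^u)^\Sigma,\qquad \fh_I=(\fh_u)^\Sigma,\qquad \fr_x=\fr_u^\Sigma .
\]

\subsection{The fibers and the isomorphism locus}

\begin{prop}\label{prop:fiber}
Let $x\in X_G(k)$ be a geometric point. The scheme $\JM^{-1}(x)$ is empty or an affine space of dimension $\dim\fr_x^\Fr$. It is non-empty if $\fr_x^\Fr=0$.
\end{prop}

\begin{proof}
Let $W$ act on $\underline{\Hom}(\SL_2,H)_k$ by
\[
w*\theta=\Int(x(w))\circ\theta\circ\Int(\beta(w))^{-1}.
\]
Condition (L1) says that $\theta$ is fixed. The action preserves $\Theta(u)$, and on this set $w\in I$ acts as conjugation by $\phi(w)$. By the uniqueness in Proposition \ref{prop:mono}, the $k$-points of $\JM^{-1}(x)$ are exactly the elements of $\Theta(u)^W$.

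The set $\Theta(u)$ is a torsor under $Q_u(k)=\exp(\fr_u)$. This group has a $\Sigma$-stable central series whose quotients are $k$-vector spaces, so $H^1(\Sigma,Q_u(k))$ is trivial. Hence $\Theta(u)^\Sigma$ is non-empty, and is a torsor under the connected unipotent group $Q=\exp(\fr_x)$. Choose $\theta_0\in\Theta(u)^\Sigma$, and write
\begin{equation}\label{eq:r0}
\Fr*\theta_0=r_0\cdot\theta_0,\qquad r_0\in Q(k).
\end{equation}
Then $r\cdot\theta_0$ is fixed by $\Fr$ if and only if $r_0=\gamma(r)^{-1}r$. The elements $\gamma(r)^{-1}r$ form an orbit of $Q$ acting on itself by twisted conjugation. This orbit is closed, because $Q$ is unipotent. If $\fr_x^\Fr=0$, it is also open, because the orbit map has differential $1-\gamma$. So in that case the fiber is non-empty.

Now let $\theta$ be any point of the fiber. The affine space $Q^\gamma=\exp(\fr_x^\Fr)$ acts simply transitively on the $k$-points of the fiber. By Lemma \ref{lem:lie}, the tangent space of $\underline{\Hom}(\SL_2,H)_k$ at $\theta$ is $\fh/\fh^{\SL_2}=\fh'$, on which $W$ acts through $x$. So the tangent space of the fiber lies in $(\fh')^W=\fr_x^\Fr$, and the orbit map of $Q^\gamma$ is bijective on tangent spaces. It follows that the fiber is smooth and that the orbit map is an isomorphism.
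\end{proof}

\begin{thm}\label{thm:locus}
The set $U$ is open, $\JM^{-1}(U)$ is the \'etale locus of $\JM$, and $\JM^{-1}(U)\to U$ is an isomorphism. In particular, $U$ is the largest open subscheme over which $\JM$ is an isomorphism.
\end{thm}

\begin{proof}
Let $\psi$ be a geometric point of $\LP_G$ with image $x$. We use tangent spaces in the fibers over $R$. By Proposition \ref{prop:smooth}, $\dim T_\psi=\dim H$. By Proposition \ref{prop:fiber}, the kernel of $T_\psi\to T_x$ has dimension $\dim\fr_x^\Fr$. Together with \eqref{eq:tan}, this shows that $T_\psi\to T_x$ is bijective if and only if $x\in U$. In that case $X_G$ is smooth at $x$ by Theorem \ref{thm:X}, and so $\JM$ is \'etale at $\psi$. Thus $\JM^{-1}(U)$ is the \'etale locus.

By Proposition \ref{prop:fiber}, each geometric point of $U$ has exactly one preimage. So $\JM$ restricts to an open immersion on its \'etale locus, with image $U$.
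\end{proof}

\subsection{Birationality}

\begin{lem}\label{lem:cochar}
In the simple case, let $(x,\theta)$ be an $L$-parameter over $k=\overline\Q$ or $\overline\F_\ell$. Let $\fm_c$ be the generalized $c$-eigenspace of $\gamma$ in $\fh^\Sigma$. There are an integer $n>0$ and a cocharacter $\lambda$ of $H$, commuting with $\Sigma$, $\gamma$ and $\nu$, which has weight $0$ on $\fm_1$ and weight $2n$ on $\fm_q$.
\end{lem}

\begin{proof}
We may assume that $\fm_q\ne0$. Note that $\nu$ commutes with $\Sigma$ and $\gamma$. Let $\gamma_s$ be the semisimple part of $\gamma$.

Over $\overline\Q$, let $S$ be the Zariski closure of $\langle\gamma_s\rangle$. The torus $S^\circ$ commutes with $\gamma$ and $\nu$. It normalizes the finite group $\Sigma$, so it commutes with $\Sigma$ too. The group $S$ acts trivially on $\fm_1$. It acts on $\fm_q$ by a single character, which is non-trivial on $S^\circ$ because $q$ is not a root of unity. A suitable cocharacter of $S^\circ$ therefore works.

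Over $\overline\F_\ell$, the element $\gamma$ has finite order, and $\gamma_s$ is a power of $\gamma$ with the same image in $\Out(H)$. The group $\Gamma=\langle\Sigma,\gamma_s\rangle$ is finite of order prime to $\ell$. So it lifts to a subgroup of $\Aut(H)(\cO)$, where $\cO$ is the ring of Witt vectors of $k$. The group $L=(H^\Gamma)^\circ$ is reductive over $\cO$ (see \cite[\S2.2]{BMIY}), hence split. Let $z$ be the Teichm\"uller lift of $q$. The $z$-eigenspace of $\gamma_s$ in $\fh_\cO^\Sigma$ is a direct summand which lifts $\fm_q$.

Since $\ell\nmid D_G$, no $z^m$ with $1\le m\le d$ is an eigenvalue of $\Fr$ on $V_d^I$. Embed $\cO$ in $\C$ and apply Proposition \ref{prop:grading}. We obtain a central cocharacter of $L$ with a single positive weight on that eigenspace, and hence on $\fm_q$. The element $\gamma$ normalizes $L_k$ and $\fm_q$. Let $\lambda$ be twice the sum of the $\gamma$-conjugates of the reduction of this cocharacter. It is central in $L_k$, which contains the image of $\nu$ and has Lie algebra $\fm_1$. So $\lambda$ has all the required properties.
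\end{proof}

\begin{thm}\label{thm:bir}
The open sets $U$ and $\JM^{-1}(U)$ are dense in every fiber of $X_G$ and of $\LP_G$, respectively, over $\Spec(R)$. Hence $\JM$ is birational on every fiber.
\end{thm}

\begin{proof}
We work over $k=\overline\Q$ or $\overline\F_\ell$. For $x\in X_G(k)$ and $g\in Z_H(x(I))^\circ$, let $x_g$ be the parameter which agrees with $x$ on $I$ and sends $\Fr$ to $g\gamma$.

Let $(x,\theta)\in\LP_G(k)$. Take $\lambda$ and $n$ as in Lemma \ref{lem:cochar}, and put $\mu=\lambda-n\nu$. The element $d\theta(e_0)$ lies in $\fm_q$ and has $\nu$-weight $2$, so $\mu$ fixes it. As $\mu$ also commutes with $\nu$, it centralizes $\theta$ by Theorem \ref{thm:JM}(2). So $(x_{\mu(a)},\theta)$, for $a\in k^\times$, is a family of $L$-parameters passing through $(x,\theta)$.

We claim that $x_{\mu(a)}\in U$ for all but finitely many $a$. The spaces $\fr_x$ and $\fh_I$ do not change in the family, and they are subquotients of $\fh^\Sigma$ on which $\gamma$, $\mu$ and $\nu$ act and commute. The eigenvalues of $\mu(a)\gamma$ on either space have the form $a^ic$, where $i$ is a weight of $\mu$ on the generalized $c$-eigenspace of $\gamma$. By Lemma \ref{lem:lie}(3):
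\begin{itemize}
\item on the generalized $1$-eigenspace in $\fr_x$, the weights of $\mu$ are $-nj$ with $j>0$;
\item on the generalized $q$-eigenspace in $\fh_I$, the weights of $\mu$ are $2n-nj$ with $j\le0$.
\end{itemize}
None of these weights is zero, and the claim follows. Thus $\JM^{-1}(U)$ is dense.

Now let $x\in X_G(k)$ be arbitrary, and take $\theta_0$ and $r_0$ as in \eqref{eq:r0}. Then $(x_{r_0^{-1}},\theta_0)$ is an $L$-parameter. By the claim applied to it, the irreducible family $\{x_g:g\in Z_H(x(I))^\circ\}$ meets $U$. So $x$ lies in the closure of $U$.
\end{proof}

\subsection{Discrete and tempered parameters}

\begin{thm}\label{thm:disc}
We have $X_G^\disc\subseteq U$ and $\JM^{-1}(X_G^\disc)=\LP_G^\disc$. Hence $\JM\colon\LP_G^\disc\to X_G^\disc$ is an isomorphism.
\end{thm}

\begin{proof}
The orbit of a discrete geometric point of $X_G$ has dimension $\dim H$, so it is dense in an irreducible component of the geometric fiber. It therefore meets the $H$-stable set $U$, by Theorem \ref{thm:bir}, and so lies in $U$. In the same way, discrete points of $\LP_G$ lie in $\JM^{-1}(U)$. Over $U$ the morphism $\JM$ is an equivariant isomorphism, so it preserves centralizers.
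\end{proof}

\begin{cor}
Let $\psi\colon W_F\times\SL_2(\C)\to{}^LG(\C)$ be an $L$-parameter, and write $\fg=\bigoplus_n\tau_n\boxtimes\Sym^n$. Then $\JM$ is a local isomorphism at $\psi$ if and only if $L(z,\tau_n)$ is regular at $z=\frac n2+1$ for all $n\ge0$, and at $z=\frac n2$ for all $n\ge1$. In particular, this holds if $\psi$ is essentially tempered.
\end{cor}

\begin{proof}
As $\Fr$-modules, $\fr_x=\bigoplus_{n\ge1}\tau_n^{I_F}\otimes\|\cdot\|^{n/2}$ and $\fg_I=\bigoplus_{n\ge0}\tau_n^{I_F}\otimes\|\cdot\|^{-n/2}$. Each $\tau_n$ is self-dual, so the criterion is that of Theorem \ref{thm:locus}. For essentially tempered $\psi$, all poles of these $L$-functions have real part $0$.
\end{proof}

\section{Obstructions at the remaining primes}

Fix a prime $\ell\ne p$. Recall that a \emph{model at $\ell$} is a flat $\Z_{(\ell)}$-scheme $\cL$, locally of finite type with generic fiber $\LP_{G,\Q}$, such that $\JM$ extends to a morphism $\cL\to X_G$ and $\nu$ extends to a cocharacter of $\hG_\cL$. Examples include all flat models over which $\JM$ and $\theta$ extend, whatever conditions replace (L2) and (L3). Some requirement of this kind is needed, since otherwise one could simply glue an open subset of $X_G$ to $\LP_{G,\Q}$ along $U_\Q$.

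\begin{thm}\label{thm:neg}
If there is a model $\cL$ at $\ell$ such that $\cL_{\F_\ell}\to X_{G,\F_\ell}$ is weakly birational, then $\ell\nmid D_G$.
\end{thm}

For the rest of the paper we assume that such an $\cL$ exists. Let $V_0\subseteq X_{G,\F_\ell}$ be a dense open subset over which $\JM$ is an isomorphism. By the fibral criterion, $\cL\to X_G$ is \'etale at the points above $V_0$. Remove all other points of the special fiber from the \'etale locus. By Theorem \ref{thm:locus}, what remains maps injectively to $X_G$ on geometric points, so it maps by an open immersion. We obtain an open subscheme $V\subseteq X_{G,\Z_{(\ell)}}$ with
\[
V_\Q=U_\Q,\qquad V_{\F_\ell}=V_0,
\]
and a cocharacter $\nu$ of $\hG_V$ which over $U_\Q$ is the weight cocharacter of $\JM^{-1}$.

\subsection{Two infinitesimal obstructions}

\begin{lem}\label{lem:obs}
Let $\cO$ be a discrete valuation ring of mixed characteristic $(0,\ell)$, with fraction field $K$ and uniformizer $\varpi$. Let $x\in V(\cO)$, and grade $\hg_\cO$ by the weights of $\nu$.
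\begin{enumerate}
\item Let $Y\in\hg_K$ satisfy $x(w)Y-Y\in\hg_\cO$ for all $w\in W$. Then all components of $Y$ of non-zero weight lie in $\hg_\cO$.
\item Let $\xi\colon\hg_\cO\to\cO$ be a surjective $x(I)$-invariant linear form which vanishes on the non-negative weights. If $\xi\circ x(\Fr)=c\,\xi$, then $c-q$ is a unit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varepsilon^2=0$. The conjugate of $x$ by $1+\varepsilon Y$ is $w\mapsto(1+\varepsilon(Y-x(w)Y))x(w)$, which is a point of $V(\cO[\varepsilon])$. Since $\JM^{-1}$ is equivariant on $U_\Q$, the cocharacter attached to this point is $a\mapsto(1+\varepsilon(Y-\nu(a)Y))\nu(a)$. It must be defined over $\cO[\varepsilon]$. So $Y-\nu(a)Y=\sum_i(1-a^i)Y_i$ has integral coefficients, where $Y_i$ is the component of $Y$ of weight $i$.

(2) Over $V_\Q$, we have $x(s)=\theta(\bn(1))\phi(s)$ with $\phi(s)$ commuting with $\nu$. So the map $a\mapsto\nu(a)x(s)\nu(a)^{-1}$ involves no negative powers of $a$. As $V$ is flat, the same holds over $V$.

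Let $J$ be an $\cO$-module and $v\colon W\to\hg_\cO\otimes J$ a continuous cocycle. It defines a point $x'$ of $V$ over the square-zero extension $\cO\oplus J$. By the rigidity of tori, after changing $v$ by a coboundary we may assume that the cocharacter of $x'$ is the constant extension of that of $x$. The previous paragraph, applied to $x$ and $x'$, shows that $v(s)$ then has only non-negative weights. Hence
\begin{equation}\label{eq:xi}
\xi(v(s))=0.
\end{equation}
Since $\xi$ is $x(s)$-invariant, \eqref{eq:xi} also holds for the original $v$.

Put $M=\hg_\cO^{P_F}$. By averaging, choose $m\in M$ with $\xi(m)=1$. As $x_K\in U$, the operator $\Fr-q$ is invertible on $(\fg_K)_I$. It is also invertible on the coinvariants of the center of $\hg_K$, where $\Fr$ has finite order. By \eqref{eq:coker}, we may write $m=\partial(a,b)$ with $a,b\in M_K$. The classes of $a$ and $b$ modulo $M$ define a cocycle $v$ with values in $M\otimes K/\cO$, such that $v(s)=a$. So $\xi(a)\in\cO$ by \eqref{eq:xi}. On the other hand, \eqref{eq:fox} gives $1=\xi(\partial(a,b))=(c-q)\xi(a)$.
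\end{proof}

Call an $L$-parameter over $\overline\Q_\ell$ \emph{integral} if its Weil--Deligne parameter $(\varphi,N)$ has $\varphi$ defined over $\overline\Z_\ell$. Congruences below are modulo the maximal ideal of $\overline\Z_\ell$.

\begin{prop}\label{prop:eigen}
Let $\psi=(x_0,\theta_0)$ be an integral discrete $L$-parameter over $\overline\Q_\ell$.
\begin{enumerate}
\item There are $\cO$ and $x\in V(\cO)$ as in Lemma \ref{lem:obs} such that $\JM^{-1}(x_K)$ and $\psi$ have conjugate images in the adjoint group over $\overline K$.
\item Every eigenvalue $c$ of $\Fr$ on $\fr_{x_0}$ satisfies $c\not\equiv1$ and $qc\not\equiv1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_0/\Q_\ell$ be a finite extension, with ring of integers $\cO_0$, over which $\psi$ and these eigenvalues are defined. Let $C$ be an irreducible component of $X_{G,\cO_0}$ containing the line $\{(\varphi,aN):a\in\mathbb A^1\}$. It contains the $\cO_0$-point $(\varphi,0)$, so its special fiber is non-empty, and hence of dimension $\dim G$. So $C$ contains a generic point of the special fiber of $X_{G,\cO_0}$, and this point lies over $V$. Let $\cO$ be a discrete valuation ring of the function field $K$ of $C$ which dominates the local ring at this point. We obtain $x\in V(\cO)$.

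By Theorem \ref{thm:disc}, $x_0\in U$. Its image in $X_\ad$ is thus a smooth point with finite centralizer, and has an open orbit in the generic fiber. The preimage of this orbit contains the generic point of $C$. This proves (1), since $\JM$ is an equivariant isomorphism over $U$.

By (1) and Lemma \ref{lem:lie}(3), there is a non-zero $x(I)$-invariant vector $Y\in\fg_K\subseteq\hg_K$ of positive weight with $x(\Fr)Y=cY$. Scale it to be primitive in $\hg_\cO$. If $c\equiv1$, then $\varpi^{-1}Y$ contradicts Lemma \ref{lem:obs}(1). A suitable multiple $\xi$ of $\kappa(Y,\cdot)$ satisfies the hypotheses of Lemma \ref{lem:obs}(2), with eigenvalue $c^{-1}$. So $c^{-1}\not\equiv q$.
\end{proof}

\subsection{A supply of discrete parameters}\label{ss:supply}
We work over $\overline\Q_\ell$ and fix $q^{1/2}$. In this subsection and the next, $\Fr$ acts on $\hG_\ad$ by its pinned automorphism. The group $L=(\hG_\ad^{I})^\circ$ is adjoint semisimple and inherits a pinning preserved by $\Fr$. The principal homomorphism of $\hG_\ad$ is principal in $L$, so $V_d(L)=V_d^I$.

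Let $\sigma\in L\cdot\Fr$ have finite order, with $Z_L(\sigma)^\circ$ semisimple. Let $\theta$ be a principal homomorphism into $Z_L(\sigma)^\circ$. Let $\phi$ be the pinned action of $I$, and put $x(\Fr)=\nu(q^{1/2})\sigma$. This defines an $L$-parameter for the adjoint group. It is discrete, because the identity component of its centralizer lies in $Z_L(\sigma)^\circ$ and commutes with $\theta$.

After conjugation, we may assume that $\nu$ takes values in the maximal torus $T_L$ of the pinning, and that $\sigma$ is the product of $\Fr$ and a torsion element of $T_L$. Then $x(\Fr)\in T_L(\overline\Z_\ell)\,\rho(q)\Fr$. If $\widehat T\subseteq\hG$ is the pinned maximal torus, the map of tori $(\widehat T^I)^\circ\to T_L$ is surjective, and so it is surjective on $\overline\Z_\ell$-points. Our parameter thus lifts to an integral discrete $L$-parameter $\psi_\sigma$ for $G$.

The eigenvalues of $\Fr$ on $\fr_x$ for $\psi_\sigma$ are the numbers
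\begin{equation}\label{eq:c}
c=\eta\, q^{j},
\end{equation}
where $j>0$ and $\eta$ is an eigenvalue of $\sigma$ on the highest weight vectors of weight $2j$ in $\Lie(L)$. For $\sigma=\Fr$, these are the numbers $\eta q^{d-1}$ with $\eta$ an eigenvalue of $\Fr$ on $V_d^I$.

\subsection{Proof of Theorem \ref{thm:neg}}

\subsubsection*{Step 1: $\ell$ does not divide $D_G/e_G$}
Suppose that $\ell$ divides $\det(q^m-\Fr\mid V_d(L))$ with $1\le m\le d$. We find $\sigma$ and an eigenvalue \eqref{eq:c} with $c\equiv1$ or $qc\equiv1$, contradicting Proposition \ref{prop:eigen}.

We may assume that $L$ is simple. Indeed, some simple factor $L_1$, with $\Fr$-orbit of length $f$, satisfies our assumption with $(\Fr^f,q^f)$ in place of $(\Fr,q)$. Suppose that $g\Fr^f$, with $g\in L_1$, yields an eigenvalue $c_1$ with $c_1\equiv1$ or $q^fc_1\equiv1$. Take $\sigma=g\Fr$. Then all $f$-th roots of $c_1$ occur in \eqref{eq:c}, and one of them has $c\equiv1$ or $qc\equiv1$.

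Now $q\equiv\zeta$ for a root of unity $\zeta$ such that $\zeta^m$ is an eigenvalue of $\Fr$ on $V_d(L)$. The set of eigenvalues in each degree is stable under Galois conjugation, and in particular under inversion. So $\sigma=\Fr$ does the job provided that
\begin{equation}\label{eq:st}
\zeta^{d'}\text{ or }\zeta^{d'-1}\text{ is an eigenvalue of $\Fr$ on }V_{d'}(L)\text{ for some }d'.
\end{equation}
This always holds in the classical types:
\begin{itemize}
\item In types $A$, $B$, $C$, $D$ with $\Fr$ trivial, $m$ or $m+1$ is a degree.
\item In type ${}^2\!A_r$, the eigenvalue in degree $d'$ is $(-1)^{d'}$, for $2\le d'\le r+1$. Take $d'=m$ or $m+1$, unless $m=1$ and $\zeta=-1$, in which case take $d'=2$.
\item In type ${}^2\!D_r$, the eigenvalue $1$ occurs in degrees $2,4,\dots,2r-2$, and $-1$ occurs in degree $r$. If $\zeta^m=-1$ with $m<r$, take $d'=2m$. Otherwise take $d'=m$ or $m+1$.
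\end{itemize}

In the exceptional types the degrees are as follows.
\begin{gather*}
G_2\colon 2,6;\qquad F_4\colon 2,6,8,12;\qquad E_6\colon 2,5,6,8,9,12;\\
E_7\colon 2,6,8,10,12,14,18;\qquad E_8\colon 2,8,12,14,18,20,24,30.
\end{gather*}
If $\Fr$ is trivial, the order $n$ of $\zeta$ is at most the largest degree. In type ${}^2\!E_6$, $\Fr$ acts by $-1$ in degrees $5$ and $9$ and trivially otherwise, so $n\in\{1,\dots,12,14,16,18\}$. In type ${}^3\!D_4$, it acts trivially in degrees $2$ and $6$, and by the primitive cube roots of unity in degree $4$, so $n\in\{1,\dots,6,9,12\}$. Comparing these lists, one finds that \eqref{eq:st} fails only for the values of $n$ in the following table.

\[
\begin{array}{l|l|l|c|l|l}
(L,\Fr)& n& Z_L(\sigma)^\circ& a&\text{eigenspace}& 2j\\ \hline
G_2,\ {}^3\!D_4&4&A_1A_1&2&2\otimes4&4\\
F_4,\ {}^2\!E_6&9&A_2A_2&3&3\otimes6&6\\
F_4&10&B_4&2&16&10\\
E_6&10&A_1A_5&2&2\otimes20&10\\
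{}^2\!E_6&14&A_1B_3&4&2\otimes8&7\\
E_7&15&A_2A_5&3&3\otimes15&10\\
E_7&16&A_7&2&70&16\\
E_8&16,\,26,\,28&A_1E_7&2&2\otimes56&16,\,26,\,28\\
E_8&21,\,27&A_2E_6&3&3\otimes27&14,\,18\\
E_8&22&D_8&2&128&22\\
E_8&25&A_4A_4&5&5\otimes10&10
\end{array}
\]

Here $\sigma$ is the automorphism of order $a$ attached to a vertex of the affine Dynkin diagram, twisted in the fifth row (see \cite[\S8.6]{Kac}). For the twisted types in the first two rows, $\sigma$ is instead the product of $\Fr$ and the corresponding element of $L^\Fr$, which has type $G_2$ or $F_4$. The two factors have coprime orders, so the centralizer is unchanged. The fifth column gives, by dimension and up to duals, the representation of $Z_L(\sigma)^\circ$ on the eigenspace of any primitive $a$-th root of unity. The last column lists highest weights which occur in it under $\theta$.

To check the last column, note that the largest weights of the principal $\SL_2$ on the representations involved are
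\[
\begin{array}{c|cccccccccccccc}
\text{dimension}&2&3&4&5&6&8&10&15&16&20&27&56&70&128\\ \hline
\text{largest weight}&1&2&3&4&4&6&6&8&10&9&16&27&16&28
\end{array}
\]
The Clebsch--Gordan rule then gives all entries except $16$ and $22$ for $E_8$. The first follows from $56=\Sym^{27}\oplus\Sym^{17}\oplus\Sym^9$. For the second, the weights of the half-spin representation $128$ are $\pm1\pm2\pm\dots\pm7$. So $22$ has multiplicity two and $24$ has multiplicity one.

In every row $n=aj$, so $q^j$ is congruent to a primitive $a$-th root of unity. (In the fifth row, $(q^{j})^2=q^7\equiv-1$.) Hence $\eta q^j\equiv1$ for some primitive $a$-th root of unity $\eta$, and this is an eigenvalue \eqref{eq:c}. This completes Step 1.

\subsubsection*{Step 2: $\ell$ does not divide $e_G$}
Suppose that $\ell$ divides $[I:I_H]$ for some simple factor $H$. Then $t(I_H)\subseteq\ell\Z[\frac1p]$, and in particular $s\notin W_H$. By Step 1 and Lemma \ref{lem:primes}, $\ell$ is odd, $q_H-1$ is an $\ell$-adic unit, and $\hg$ is the direct sum over $\Z_{(\ell)}$ of its center and the Lie algebras of the simple factors.

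Put $c=t(\Fr_H)/(q_H-1)\in\Z_{(\ell)}$. The cocycle $w\mapsto t(w)-c(\|w\|-1)$ vanishes at $\Fr_H$ and is divisible by $\ell$ on $I_H$. So it is divisible by $\ell$ on all of $W_H$.

Apply Proposition \ref{prop:eigen}(1) to $\psi_\Fr$. We obtain $x\in V(\cO)$ and a homomorphism $\theta$ over $K$ which is non-trivial in every simple factor. Choose $b\in K$ such that $\ell b\,d\theta_H(e_0)$ is primitive in $\hg_\cO$, and put $Y_H=b\,d\theta_H(h_0+2ce_0)$. By (L1), for all $w\in W$,
\[
x(w)Y_H=b\,d\theta_{wH}\big(h_0+2(c\|w\|-t(w))e_0\big).
\]
In particular $x(w)Y_H-Y_H\in\hg_\cO$ for $w\in W_H$. Let $Y=\sum_wx(w)Y_H$, where $w$ runs through representatives of $W/W_H$ which include $1$ and $s$. Then $x(w)Y-Y\in\hg_\cO$ for all $w\in W$.

The weight $2$ components of $Y$ in the factors $H$ and $sH$ are primitive vectors multiplied by $2c/\ell$ and $2(c-1)/\ell$, respectively. They cannot both be integral. This contradicts Lemma \ref{lem:obs}(1), and the theorem is proved. \qed

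\end{document}
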